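\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,enumerate}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{prob}[thm]{Problem}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\eps}{\varepsilon}
\newcommand{\To}{\longrightarrow}
\newcommand{\qto}{\rightsquigarrow}
\DeclareMathOperator{\Ls}{Ls}
\DeclareMathOperator{\conv}{conv}

\title[An intrinsic characterization of sick compacta]{An intrinsic characterization of the structure spaces of separable Banach lattices}
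\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We characterize, in terms of $K$ alone, the compact spaces $K$ for which $C(K)$ is a principal ideal of a separable Banach lattice. Avil\'es, Mart\'inez-Cervantes, Rueda Zoca and Tradacete proved that these compacta carry a strictly positive analytic measure and that the nonmetrizable ones contain many copies of $\beta\N$. We give sharp forms of both results and complete them to a necessary and sufficient condition. A second characterization is purely topological. Seven of the eight problems posed by those authors are solved.
\end{abstract}

\maketitle

\section{Introduction}

Let $u$ be a nonzero positive vector of a Banach lattice $E$. Kakutani's theorem identifies the principal ideal $E_u=\bigcup_n[-nu,nu]$, as a vector lattice, with $C(K_u(E))$ for a unique compact space $K_u(E)$, in such a way that $u$ becomes the constant function $1$, cf.\ \cite{Schaefer}. The following class was introduced by Avil\'es, Mart\'inez-Cervantes, Rueda Zoca and Tradacete \cite{AMRT}.

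\begin{defn}
The \emph{sick} compacta are the spaces $K_u(E)$ with $E$ separable, up to homeomorphism.
\end{defn}

Compact metric spaces, $\beta\N$ and the Stone space of the Lebesgue measure algebra are examples. The main results of \cite{AMRT} are two necessary conditions. First, a sick compactum $K$ carries a strictly positive measure $\mu$ which is \emph{analytic}: the space $L_1(\mu)$ is separable and the image of $C(K)$ in it is an analytic set \cite[Theorem 3.2]{AMRT}. Second, there are closed metrizable sets $K_n\subseteq K$ such that every discrete sequence of points $x_n\notin K_n$ has closure $\beta\N$ \cite[Theorem 5.1]{AMRT}. These conditions are not sufficient, and the first problem of that paper asks for an intrinsic characterization. The class has since appeared in work of Niwi\'nski \cite{Niw}, but we know of no earlier solution. Ours rests on the following notion.

\begin{defn}
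A zero set $Z$ of a compact space $K$ is \emph{removable} if $K=\beta(K\setminus Z)$, that is, if $K\setminus Z$ is dense and every bounded continuous function on it extends continuously to $K$. A set is \emph{negligible} if it is contained in a removable zero set.
\end{defn}

In a metrizable compactum only the empty set is negligible, whereas in the other two examples above the negligible sets are the nowhere dense sets. Measures will always be finite, positive, regular and Borel. We write $P(K)$ for the probability measures with the weak$^*$ topology, $P(Y)$ for those concentrated on $Y\subseteq K$, and $\Ls A_n=\bigcap_m\overline{\bigcup_{n\geq m}A_n}$. Consider these properties of $K$.

\begin{itemize}
\item[(A)] There is a strictly positive analytic measure on $K$.
\item[(D)] If $Y\subseteq K$ is locally compact and $\sigma$-compact, then either $\overline Y\setminus Y$ is negligible, or some sequence in $P(Y)$ converges to an element of $P(\overline Y\setminus Y)$.
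\item[(S)] Countable unions of negligible sets are negligible.
\item[(M)] There is a continuous map $\pi$ from $K$ onto a metrizable space such that each $f\in C(K)$ is a function of $\pi$ outside some negligible set (which may depend on $f$).
\item[(U)] There are families $\cU_1,\cU_2,\ldots$ of open sets such that:
\begin{itemize}
\item[(U1)] for every $n$, each negligible set is contained in a member of $\cU_n$;
\item[(U2)] if, for every $n$, we take a sequence of finite length $r_n\geq1$ in $\cU_n$, and $V_n$ is the set of points that lie in at least $r_n/n$ of its terms, then $\Ls V_n$ is negligible.
\end{itemize}
\end{itemize}

\begin{thm}\label{main}
For a nonempty compact Hausdorff space $K$ the following are equivalent:
\begin{enumerate}
\item $K$ is sick.
\item $K$ satisfies {\rm (A)}, {\rm (D)}, {\rm (S)} and {\rm (M)}.
\item $K$ satisfies {\rm (U)} and {\rm (M)}.
\end{enumerate}
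In that case the measure $\mu$ in {\rm (A)} can be chosen so that $C(K)$ is an $F_{\sigma\delta}$ subset of $L_1(\mu)$.
\end{thm}

Section~\ref{SecNegl} collects general facts about negligible sets. In Section~\ref{SecCap} we show that, in a sick compactum, they are exactly the null sets of the capacity defined by the norm. Capacities of this kind are classical in potential theory, cf.\ \cite{FP}. The point here is that separability allows the topology of $K$ to detect their null sets. This gives (S), (M) and (U).

The next two sections sharpen the theorems of \cite{AMRT}. In Section~\ref{SecMeas} we obtain the class $F_{\sigma\delta}$, which is optimal, and we determine all the strictly positive analytic measures on a sick compactum. We also show that the $G_\delta$ points of $P(K)$ are analytic, as asked in \cite[Problem 8.2]{AMRT}. In Section~\ref{SecBeta} we prove (D), whose first alternative holds exactly when $\overline Y=\beta Y$. In particular we find out which discrete sequences have closure $\beta\N$. We also confirm the conjecture that a sick product of two infinite compacta is metrizable \cite[Problem 8.6]{AMRT}.

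The sufficiency part of Theorem~\ref{main} is proved in Section~\ref{SecConstr}. It has two precedents. Conditions (S) and (U) are modelled on the characterizations of measure algebras and Maharam algebras through weak distributivity, intersection numbers and uniform weak distributivity, due to Kelley \cite{Kelley}, Balcar and Jech \cite{BJ} and Jech \cite{Jech}. Condition (A) enters through Solecki's representation of analytic $P$-ideals \cite{Solecki}, in the spirit of the metrization theorems of Todor\v cevi\'c and Uzc\'ategui \cite{TU}. That yields a metrizable vector topology, and (D) is what provides convexity. For ideals on $\N$, a connection between non-pathological submeasures and convergent sequences of measures is known from Marciszewski and Sobota \cite{MS}; see also Hru\v s\'ak \cite{Hrusak}.

Section~\ref{SecClopen} deals with clopen sets and solves Problems 8.4, 8.5, 8.7 and 8.8 of \cite{AMRT}. The last section shows that neither (M) nor (D) can be left out of (2), and records what remains open.

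\section{Negligible sets}\label{SecNegl}

In this section $K$ is any compact space. We denote by $B$ the unit ball of $(C(K),\|\cdot\|_\infty)$ and by $B_+$ its positive part. We put $Z(g)=g^{-1}(0)$ and
$$\cR=\{g\in B_+ : Z(g)\text{ is removable}\}.$$

\begin{lem}\label{ideal}
A negligible zero set is removable. The union of two negligible sets is negligible.
\end{lem}

\begin{proof}
Let $Z'\subseteq Z$ be zero sets with $Z$ removable, and let $f\in C_b(K\setminus Z')$. The continuous extension of $f|_{K\setminus Z}$ agrees with $f$ by density. So $Z'$ is removable.

Now let $g_1,g_2\in\cR$. The set $U=K\setminus Z(g_1g_2)$ is dense. Given $f\in C_b(U)$, the function $g_2f$, extended by zero, is bounded and continuous on $K\setminus Z(g_1)$, so it extends to some $h\in C(K)$. By density $|h|\leq\|f\|_\infty g_2$. Hence $h/g_2\in C_b(K\setminus Z(g_2))$, and its extension to $K$ extends $f$.
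\end{proof}

\begin{defn}
For $f_n,f\in C(K)$, we write $f_n\qto f$ if there is $g\in\cR$ such that $f_n\to f$ uniformly on the compact subsets of $K\setminus Z(g)$.
\end{defn}

For a given $g$, this convergence is equivalent to
\begin{equation}\label{eqconv}
\big\||f_n-f|\wedge g\big\|_\infty\To0 .
\end{equation}
It persists if $g$ is replaced by an element of $\cR$ with a larger zero set. Limits are unique, and by Lemma~\ref{ideal} they are compatible with sums. A compact set that misses $\Ls A_n$ meets only finitely many $A_n$. Therefore:
\begin{equation}\label{eqLs}
\begin{gathered}
\text{if $\Ls A_n$ is negligible, $\eps_n\to0$ and $|f_n|\leq\eps_n$ outside $A_n$,}\\
\text{then $f_n\qto0$.}
\end{gathered}
\end{equation}

\begin{lem}\label{dense}
If $K$ satisfies {\rm (M)}, there is a countable $\cD\subseteq C(K)$ such that for every $f\in C(K)$ we have $d_n\qto f$ for some uniformly bounded sequence $(d_n)$ in $\cD$.
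\end{lem}

\begin{proof}
Let $\cD$ consist of the functions $\phi\circ\pi$, with $\phi$ in a countable dense subset of $C(\pi(K))$. Given $f$, take $g\in\cR$ such that $f$ is a function of $\pi$ outside $Z(g)$. On the compact set $F_n=\{g\geq1/n\}$ we have $f=\phi_n\circ\pi$, where $\phi_n$ is continuous because $\pi:F_n\To\pi(F_n)$ is a quotient map. Extend $\phi_n$ to $\pi(K)$ with $|\phi_n|\leq\|f\|_\infty$, and choose $d_n\in\cD$ with $\|d_n-\phi_n\circ\pi\|_\infty<1/n$.
\end{proof}

Let $\theta_n:[0,1]\To[0,1]$ be the function that equals $1$ at $1/n$, vanishes at $0$ and at $1/m$ for $m\neq n$, and is affine on each interval $[1/(m+1),1/m]$. These Lipschitz functions form a locally finite partition of unity on $(0,1]$, and $\theta_n\theta_m=0$ if $|n-m|\geq2$. For a $[0,1]$-valued function $g$ and $A\subseteq\N$, put
$$g_A=\sum_{n\in A}\theta_n\circ g .$$
If $g\in B_+$, then $g_A$ vanishes on $Z(g)$ and is continuous on $K\setminus Z(g)$. It is continuous on $K$ when $A$ is finite. We identify $\cP(\N)$ with the Cantor set. By dominated convergence, $A\mapsto g_A$ is continuous into $L_1(\nu)$ for every measure $\nu$.

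\begin{lem}\label{oscillation}
Let $g\in B_+$ and $Z=Z(g)$. Suppose that $g_A|_{K\setminus Z}$ extends continuously to $K$ for a nonmeager set of $A\subseteq\N$. Then $P(K\setminus Z)$ is sequentially closed in $P(K)$. In particular this is so when $Z$ is removable.
\end{lem}

\begin{proof}
Assume that $\nu_k\in P(K\setminus Z)$ converge to $\nu$ and that $\delta=\nu(Z)>0$. The functions $\Delta_k(A)=\int g_A\,d\nu_k-\int g_A\,d\nu$ are continuous, and $\Delta_k(A)+\Delta_k(\N\setminus A)=\delta$. We have $\Delta_k(A)\to0$ for finite $A$, hence $\Delta_k(A)\to\delta$ for cofinite $A$. So the open sets $\bigcup_{k\geq m}\{\Delta_k<\delta/3\}$ and $\bigcup_{k\geq m}\{\Delta_k>2\delta/3\}$ are dense for all $m$. It follows that $(\int g_A\,d\nu_k)_k$ diverges for a comeager set of $A$. But this sequence converges whenever $g_A|_{K\setminus Z}$ has a continuous extension.
\end{proof}

\section{The capacity of a sick compactum}\label{SecCap}

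\begin{lem}\label{norm}
$K$ is sick if and only if $C(K)$ has a separable lattice norm for which $B$ is complete.
\end{lem}

\begin{proof}
If $C(K)=E_u$, then $B=[-u,u]$ is closed in $E$. Conversely, let $E$ be the completion of $C(K)$ in such a norm. If $y\in E$, $|y|\leq1$ and $f_n\in C(K)$ converge to $y$, then so do the functions $(f_n\wedge1)\vee(-1)\in B$. Hence $y\in B$, and $E_1=C(K)$.
\end{proof}

Whenever $K$ is assumed to be sick, as in the rest of this section, $\|\cdot\|$ denotes a fixed norm of this kind, and ``norm'' refers to it. Multiplication by a fixed element of $C(K)$ is norm continuous. For $A\subseteq K$ we define
$$c(A)=\inf\{\|f\| : f\in C(K),\ f\geq1_A\}.$$
One may restrict to $f\in B_+$, and clearly $c(A)=c(\overline A)$. If $f_n\in B_+$ and $\sum\|f_n\|<\infty$, then $f_1\vee\dots\vee f_n$ is a Cauchy sequence in $B$. Its limit dominates every $f_n$ and has norm at most $\sum\|f_n\|$. Thus $c$ is countably subadditive, and
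\begin{equation}\label{eqBC}
\sum_n c(A_n)<\infty\quad\Longrightarrow\quad c(\Ls A_n)=0.
\end{equation}
Passing from $f$ to $2f\wedge1$, we see that if $c(A)=0$, then there are functions in $B_+$ of arbitrarily small norm that equal $1$ on a neighborhood of $A$.

\begin{thm}\label{null}
A subset $A$ of a sick compactum is negligible if and only if $c(A)=0$.
\end{thm}

\begin{proof}
$[\Leftarrow]$ Take $f_n\in B_+$ with $f_n\geq1_A$ and $\|f_n\|\to0$. The zero set $Z=\bigcap_n\{f_n=1\}$ contains $A$, and $c(Z)=0$. Its interior is empty, since $0\leq h\leq1_Z$ implies $\|h\|\leq c(Z)$. Write $Z=Z(g)$, and choose $h_n\in B_+$, equal to $1$ near $Z$, with $\|h_n\|\to0$.

Let $\phi:K\setminus Z\To[-1,1]$ be continuous. Extended by zero, the functions $\psi=g\phi$ and $\phi_n=(1-h_n)\phi$ are continuous on $K$. As $|\phi_n-\phi_m|\leq h_n+h_m$, the sequence $(\phi_n)$ converges in norm to some $f\in B$. Taking limits in $g\phi_n=\psi-h_n\psi$ we get $gf=\psi$. So $f$ extends $\phi$, and $Z$ is removable.

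$[\Rightarrow]$ Let $g\in\cR$. We claim that $\sum_n\theta_n\circ g$ converges in norm. Otherwise there are $\eps>0$ and finite intervals $I_k\subseteq\N$ with $1+\max I_k<\min I_{k+1}$ and $\|g_{I_k}\|\geq\eps$. The functions $g_{I_k}$ are pairwise disjoint. For $S\subseteq\N$, let $f_S\in C(K)$ agree with $\sum_{k\in S}g_{I_k}$ outside $Z(g)$. If $k\in S\setminus S'$, then $|f_S-f_{S'}|\geq g_{I_k}$. This gives an uncountable $\eps$-separated set, against separability.

Let $s$ be the sum of the series. Since $g\cdot g_{\{1,\ldots,n\}}\to g$ uniformly, we have $gs=g$. Hence $s=1$, because $K\setminus Z(g)$ is dense. Therefore $c(Z(g))\leq\|1-g_{\{1,\ldots,n\}}\|\to0$.
\end{proof}

\begin{cor}\label{convergence}
If $\|f_n\|\leq4^{-n}$, then $f_n\qto0$. If $(f_n)$ is uniformly bounded and $f_n\qto0$, then $\|f_n\|\to0$.
\end{cor}

\begin{proof}
For the first statement, $c(\{|f_n|>2^{-n}\})\leq2^{-n}$, so \eqref{eqBC} and \eqref{eqLs} apply. For the second, let $g\in\cR$ witness the convergence, and let $h\in B_+$ equal $1$ near $Z(g)$, with $\|h\|<\eps$. Then $|f_n|\leq\eps+h\sup_m\|f_m\|_\infty$ for large $n$.
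\end{proof}

So the norm topology of $B$ depends only on $K$, and not on the Banach lattice.

\begin{cor}\label{SMU}
Every sick compactum satisfies {\rm (S)}, {\rm (M)} and {\rm (U)}.
\end{cor}

\begin{proof}
Property (S) follows from the countable subadditivity of $c$. For (M), let $\cD$ be a countable norm dense subset of $C(K)$, and put $\pi(t)=(d(t))_{d\in\cD}$. By Corollary~\ref{convergence}, each $f\in C(K)$ is, outside a negligible set, the pointwise limit of a sequence from $\cD$. For (U), let $\cU_n$ consist of the open sets $U$ with $c(U)<4^{-n}$. Then (U1) holds. If $U_1,\ldots,U_{r_n}\in\cU_n$ define $V_n$, then $1_{V_n}\leq\frac n{r_n}\sum_i1_{U_i}$, so $c(V_n)\leq n4^{-n}$. Now (U2) follows from \eqref{eqBC}.
\end{proof}

\section{Analytic measures}\label{SecMeas}

When $\mu$ is strictly positive we regard $C(K)$ as a subset of $L_1(\mu)$. We shall use the following consequence of the Hahn--Banach theorem. If $F$ is compact, $q$ is a lattice seminorm on $C(F)$ and $h\in C(F)$, then there is a measure $\nu$ on $F$ with
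\begin{equation}\label{eqHB}
\int|h|\,d\nu=q(h)\quad\text{and}\quad\int|f|\,d\nu\leq q(f)\ \text{ for all }f\in C(F).
\end{equation}
Indeed, take the variation of a functional that is dominated by $q$ and equals $q(h)$ at $h$.

\begin{thm}\label{Fsd}
Every sick compactum $K$ carries a strictly positive measure $\mu$ such that $L_1(\mu)$ is separable and $C(K)$ is an $F_{\sigma\delta}$ subset of it. The class $F_{\sigma\delta}$ cannot be replaced by $G_{\delta\sigma}$.
\end{thm}

\begin{proof}
Let $(d_n)$ be norm dense in $C(K)$. Applying \eqref{eqHB} to each $d_n$, we get measures $\mu_n$ such that
\begin{equation}\label{eqnorming}
\|f\|=\sup_n\int|f|\,d\mu_n\qquad(f\in C(K)).
\end{equation}
The measure $\mu=\sum2^{-n}\mu_n$ is strictly positive, and $(d_n)$ is dense in $L_1(\mu)$. The right-hand side of \eqref{eqnorming} defines a lower semicontinuous function $\rho:L_1(\mu)\To[0,\infty]$. Since $L_\infty(\mu)$ is $F_\sigma$ in $L_1(\mu)$, it is enough to check that
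$$C(K)=L_\infty(\mu)\cap\bigcap_k\bigcup_n\{f : \rho(f-d_n)\leq1/k\}.$$
The inclusion $[\subseteq]$ is clear. Suppose that $|f|\leq M$ and $\rho(f-f_k)\to0$ with $f_k\in C(K)$. By truncation we may assume $f_k\in MB$. Then $(f_k)$ is norm Cauchy, and its limit in $MB$ equals $f$ almost everywhere.

For the last statement, let $\mu$ be any strictly positive measure on $K=\N\cup\{\infty\}$. For $x\in\N^\N$, let $f_x(2n)=1/x(n)$ and $f_x=0$ elsewhere. The map $x\mapsto f_x\in L_1(\mu)$ is continuous. The preimage of $C(K)$ is $\{x : x(n)\to\infty\}$, which is not $G_{\delta\sigma}$ \cite[23.A]{Kechris}.
\end{proof}

The next lemma does not assume that $K$ is sick. This will matter in Section~\ref{SecConstr}.

\begin{lem}\label{vanish}
A strictly positive analytic measure $\mu$ on a compact space vanishes on all removable zero sets.
\end{lem}

\begin{proof}
Let $g\in\cR$ and $Z=Z(g)$. For $A\subseteq\N$, let $f_A\in C(K)$ be the extension of $g_A|_{K\setminus Z}$. Two continuous functions on an open set that agree almost everywhere are equal. So the graph of $A\mapsto f_A$ is
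$$\{(A,f)\in\cP(\N)\times L_1(\mu) : f\in C(K),\ f1_{K\setminus Z}=g_A\},$$
an analytic set. Hence this map is Borel \cite[14.12]{Kechris}, and so is $m(A)=\int_Zf_A\,d\mu$. The function $m$ is finitely additive, it vanishes on finite sets, and $m(\N)=\mu(Z)$. By the topological zero-one law \cite[8.47]{Kechris}, $m$ takes a constant value $a$ on a comeager set $\mathcal G$.

For $\emptyset\neq S\subsetneq\{0,1,2\}$, the map $x\mapsto x^{-1}(S)$ from $\{0,1,2\}^\N$ to $\cP(\N)$ is continuous and open, so the preimage of $\mathcal G$ is comeager. Thus there is a partition $\N=A_0\cup A_1\cup A_2$ with $A_0$, $A_1$, $A_2$ and $A_0\cup A_1$ in $\mathcal G$. It follows that $a=2a$ and $\mu(Z)=3a=0$.
\end{proof}

\begin{thm}\label{whichanalytic}
Let $K$ be sick. Every measure that vanishes on all removable zero sets is analytic, and the converse holds for strictly positive measures. Every $G_\delta$ point of $P(K)$ is an analytic measure.
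\end{thm}

\begin{proof}
Suppose that $\mu$ vanishes on removable zero sets. By Corollary~\ref{convergence}, a norm convergent sequence in $B$ has a subsequence that converges $\mu$-almost everywhere to the same limit. So the formal identity from the Polish space $(B,\|\cdot\|)$ to $L_1(\mu)$ is continuous. Hence the image of $C(K)=\bigcup_n nB$, which is dense, is separable and analytic. The converse is Lemma~\ref{vanish}.

Finally, let $\mu$ be a $G_\delta$ point of $P(K)$ and let $Z$ be removable. The set $P(K\setminus Z)$ is dense in $P(K)$, and $\mu$ has a countable base of neighborhoods. So $\mu$ is the limit of a sequence in $P(K\setminus Z)$, and $\mu(Z)=0$ by Lemma~\ref{oscillation}.
\end{proof}

\section{Copies of $\beta\N$ and convergent sequences of measures}\label{SecBeta}

\begin{thm}\label{dichotomy}
Let $Y$ be a locally compact $\sigma$-compact subspace of a sick compactum $K$. The following are equivalent:
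\begin{enumerate}
\item $\overline Y\setminus Y$ is negligible.
\item $\overline Y=\beta Y$.
\item No sequence in $P(Y)$ converges to an element of $P(\overline Y\setminus Y)$.
\end{enumerate}
In particular, $K$ satisfies {\rm (D)}.
\end{thm}

\begin{proof}
Write $Y=\bigcup_nY_n$ with $Y_n$ compact and $Y_n\subseteq\operatorname{int}_YY_{n+1}$. The set $\overline Y\setminus Y$ is compact. Adding up Urysohn functions, we find $g\in B_+$ that vanishes on it and is strictly positive on $Y$.

$[1\Rightarrow2]$ Intersecting $Z(g)$ with a removable zero set that contains $\overline Y\setminus Y$, we get a removable $Z$ with $Y=\overline Y\setminus Z$. The space $K\setminus Z$ is $\sigma$-compact, hence normal, and $Y$ is closed in it. So bounded continuous functions on $Y$ extend to $K\setminus Z$, and then to $K$.

$[2\Rightarrow3]$ Apply Lemma~\ref{oscillation} to the compact space $\overline Y$ and the function $g|_{\overline Y}$.

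$[3\Rightarrow1]$ The numbers $a_n=\sup\{c(F) : F\subseteq Y\setminus Y_n\text{ compact}\}$ decrease. Suppose that $a_n>\delta>0$ for all $n$, and choose compact sets $F_n\subseteq Y\setminus Y_n$ with $c(F_n)>\delta$. The formula
$$q_n(h)=\inf\{\|f\| : f\in C(K),\ |f|\geq|h|\text{ on }F_n\}$$
defines a lattice seminorm on $C(F_n)$ with $q_n(1)=c(F_n)$. By \eqref{eqHB}, after normalizing, there is $\nu_n\in P(F_n)$ with $\int|f|\,d\nu_n\leq\|f\|/\delta$ for all $f\in C(K)$. This is a bounded sequence of functionals on a separable normed space, so a subsequence converges in $P(K)$. Its limit is concentrated on $\bigcap_n\overline{Y\setminus Y_n}=\overline Y\setminus Y$, which contradicts (3).

Hence $a_n\to0$. Passing to a subsequence of $(Y_n)$, we may assume $a_n\leq2^{-n}$. The compact sets $L_n=Y_{n+2}\setminus\operatorname{int}_YY_{n+1}$ satisfy $c(L_n)\leq2^{-n}$, and $\overline Y\setminus Y\subseteq\Ls L_n$. We conclude by \eqref{eqBC} and Theorem~\ref{null}.
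\end{proof}

\begin{cor}\label{betaN}
A discrete sequence $(x_n)$ of distinct points of a sick compactum has closure $\beta\N$ if and only if $\lim_kc(\{x_n : n\geq k\})=0$.
\end{cor}

\begin{proof}
The set $L$ of accumulation points lies in the closure of every tail, and each neighborhood of $L$ contains a tail. So the condition says that $c(L)=0$.
\end{proof}

The sets $K_n$ of \cite[Theorem 5.1]{AMRT} are $\{t : c(\{t\})\geq2^{-n}\}$, and Claim 1 in the proof of that theorem shows that they are closed and metrizable. The sufficient condition for a copy of $\beta\N$ used there is $\sum c(\{x_n\})<\infty$.

\begin{thm}\label{product}
If $K$ and $L$ are infinite compact spaces and $K\times L$ is sick, then both are metrizable.
\end{thm}

\begin{proof}
Suppose that $K$ is not metrizable. The projection of $\{t\in K\times L : c(\{t\})\geq2^{-n}\}$ to $K$ is compact and metrizable, so its complement is infinite. Hence there are distinct $x_n\in K$ and distinct $y_n\in L$ with $c(\{(x_n,y_n)\})<2^{-n}$. Passing to a subsequence, the $x_n$ have pairwise disjoint open neighborhoods $U_n$, and the $y_n$ have pairwise disjoint open neighborhoods $V_n$.

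Choose continuous functions $0\leq h_n\leq1$ that vanish outside $U_n\times V_n$, with $h_n(x_n,y_n)=1$ and $\|h_n\|<2^{-n}$. The series $\sum h_n$ converges in norm to some $h\in C(K\times L)$. Multiply it by a function that equals $1$ at $(x_n,y_m)$ and vanishes outside $U_n\times V_m$. This shows that $h(x_n,y_m)$ is $1$ if $n=m$ and $0$ otherwise. So the functions $h(\cdot,y_m)$ are $1$-separated in the supremum norm. This is impossible, since $\{h(\cdot,y) : y\in L\}$ is compact.
\end{proof}

\section{Construction of the Banach lattice}\label{SecConstr}

By Corollary~\ref{SMU} and Theorems~\ref{Fsd} and~\ref{dichotomy}, only the implications $[3\Rightarrow1]$ and $[2\Rightarrow1]$ of Theorem~\ref{main} remain to be proved. So $K$ is again an arbitrary nonempty compact space. Corollary~\ref{convergence} tells us that the norm has to be built from the convergence $\qto$.

Recall that $W\subseteq C(K)$ is \emph{solid} if $|f|\leq|w|$ and $w\in W$ imply $f\in W$. The convex hull of a solid set is solid, cf.\ \cite{AB}.

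\begin{defn}
A \emph{gauge} is a sequence $(W_k)$ of subsets of $C(K)$ such that:
\begin{itemize}
\item[(G1)] if $f_n\qto0$, then each $W_k$ contains $f_n$ for all large $n$;
\item[(G2)] if $f_k\in W_k$ for all $k$, then $f_k\qto0$.
\end{itemize}
It is \emph{regular} if every $W_k$ is solid and $W_{k+1}+W_{k+1}\subseteq W_k$.
\end{defn}

\begin{lem}\label{gauge}
If there is a gauge, then there is a regular one. A regular gauge is a base of neighborhoods of $0$ for a metrizable vector topology $\tau$ on $C(K)$, in which $B$ is complete.
\end{lem}

\begin{proof}
Replacing $W_k$ by the solid hull of $W_1\cap\dots\cap W_k$, we get a decreasing gauge of solid sets. All its subsequences are gauges. For each $k$ there is $l$ with $W_l+W_l\subseteq W_k$. Otherwise we could choose $f_l,h_l\in W_l$ with $f_l+h_l\notin W_k$, while $f_l+h_l\qto0$ by (G2), against (G1). So some subsequence is regular.

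Let $(W_k)$ be regular. Each $W_k$ is balanced. By (G1) it contains a positive constant, so it is absorbing. By (G2), $\bigcap W_k=\{0\}$. Hence we obtain a metrizable vector topology. Note that
\begin{equation}\label{eqsum}
2^jW_{k+j}\subseteq W_k\quad\text{and}\quad W_{k+1}+\dots+W_{k+j}\subseteq W_k .
\end{equation}
A $\tau$-Cauchy sequence in $B$ has a subsequence with $f_{k+1}-f_k\in W_{2k}$. Then $2^k(f_{k+1}-f_k)\qto0$ by (G2). So, for some $g\in\cR$, the sequence $(f_k)$ converges uniformly on the compact subsets of the locally compact space $K\setminus Z(g)$. Its limit is continuous and bounded by $1$, so it extends to some $f\in B$. Thus $f_k\qto f$, and $f_k\to f$ in $\tau$ by (G1).
\end{proof}

Since the $W_k$ are solid, the lattice operations and multiplication by a fixed element of $B$ are $\tau$-continuous, and the positive cone is $\tau$-closed. Given a regular gauge, we put
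$$C_k=\conv(W_k\cap B).$$
This is a decreasing sequence of solid sets.

\begin{lem}\label{convex}
Suppose that $K$ satisfies {\rm (M)} and has a regular gauge such that
\begin{equation}\label{eqstar}
0\leq h_n\in C_n\ \text{ for all }n\quad\Longrightarrow\quad h_n\to0\ \text{ in }\tau .
\end{equation}
Then $K$ is sick.
\end{lem}

\begin{proof}
By \eqref{eqstar} and solidity, for each $j$ there is $l(j)$ with $C_{l(j)}\subseteq W_j$. Put
$$Q_k=\conv\bigcup_{j\geq1}2^jC_{l(k+2j)} .$$
This set is convex, solid and absorbing, so its Minkowski functional $p_k$ is a lattice seminorm. An element of $Q_k$ is a finite sum $\sum_j\lambda_jf_j$ with $0\leq\lambda_j\leq1$ and $f_j\in2^jC_{l(k+2j)}\subseteq W_{k+j}$. So $Q_k\subseteq W_k$ by \eqref{eqsum}. We therefore have
\begin{equation}\label{eqpk}
\{p_k<1\}\subseteq W_k\quad\text{and}\quad p_k\leq2^{-j}\ \text{ on }\ W_{l(k+2j)}\cap B.
\end{equation}
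Define
$$\|f\|=\sum_k2^{-k}\frac{p_k(f)}{1+p_k(1)}.$$
By the first part of \eqref{eqpk}, this is a lattice norm whose Cauchy sequences are $\tau$-Cauchy. By the second part, and since $p_k(f)\leq p_k(1)\|f\|_\infty$, every uniformly bounded $\tau$-null sequence is norm null. So $B$ is norm complete by Lemma~\ref{gauge}. By (G1), the countable set of Lemma~\ref{dense} is norm dense. Now apply Lemma~\ref{norm}.
\end{proof}

\begin{proof}[Proof of $[3\Rightarrow1{]}$ in Theorem~\ref{main}]
Let $W'_n$ be the set of all $f\in C(K)$ such that $|f|\leq1/n$ outside some member of $\cU_n$. Condition (U1) gives (G1). Condition (U2) with $r_n=1$, together with \eqref{eqLs}, gives (G2). So there is a regular gauge $(W_k)$. Each $W'_n$ contains some $W_{l(n)}$, since otherwise functions $f_l\in W_l\setminus W'_n$ would satisfy $f_l\qto0$, against (G1).

Suppose that \eqref{eqstar} fails. Passing to a subsequence, we find $k$ and $0\leq h_n\in C_{l(n)}\setminus W_k$. Fix $n$. Approximating the coefficients of a convex combination by rationals, we get $f_1,\ldots,f_{r_n}\in W'_n\cap B$, possibly repeated, and corresponding sets $U_i\in\cU_n$, such that
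$$h_n\leq\frac1n+\frac1{r_n}\sum_{i=1}^{r_n}|f_i|\leq\frac2n+\frac1{r_n}\sum_{i=1}^{r_n}1_{U_i}.$$
Hence $h_n\leq3/n$ outside the set $V_n$ of (U2). By \eqref{eqLs}, $h_n\qto0$, which contradicts $h_n\notin W_k$. So Lemma~\ref{convex} applies.
\end{proof}

For the remaining implication we need two results from descriptive set theory.
\begin{itemize}
\item (Novikov \cite[29.22]{Kechris}) If $X,X'$ are Polish and $T\subseteq X\times X'$ is analytic, then the set of $x\in X$ whose section $T_x$ is comeager is analytic.
\item (Solecki \cite{Solecki}) Every analytic $P$-ideal on $\N$ that contains the finite sets has the form
$$\operatorname{Exh}(\varphi)=\{S\subseteq\N : \lim_m\varphi(S\setminus\{1,\ldots,m\})=0\}$$
for some lower semicontinuous submeasure $\varphi$.
\end{itemize}
Here a $P$-ideal is an ideal in which any countably many members are contained, modulo finite sets, in a single member. Lower semicontinuous submeasures are monotone and countably subadditive.

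\begin{prop}\label{existsgauge}
If $K$ satisfies {\rm (A)}, {\rm (D)}, {\rm (S)} and {\rm (M)}, then there is a gauge.
\end{prop}

\begin{proof}
Let $\mu$ be a strictly positive analytic measure, and let $\cD$ be given by Lemma~\ref{dense}.

\medskip\noindent
\emph{Claim 1.} $\cR$ is an analytic subset of $L_1(\mu)$.

\medskip\noindent
\emph{Proof of the claim.} The set $G=\{g\in L_1(\mu) : 0<g\leq1\text{ a.e.}\}$ is Borel. The map $(g,A)\mapsto g_A$ from $G\times\cP(\N)$ to $L_1(\mu)$ is Borel, being the pointwise limit of the continuous maps $(g,A)\mapsto g_{A\cap\{1,\ldots,n\}}$. So
$$T=\{(g,A) : g\in G\cap C(K),\ g_A\in C(K)\}$$
is analytic, where membership in $C(K)$ is understood in $L_1(\mu)$. By Novikov's theorem it suffices to show that $g\in\cR$ if and only if $T_g$ is comeager.

If $g\in\cR$, then $\mu(Z(g))=0$ by Lemma~\ref{vanish}, and so $T_g=\cP(\N)$. Conversely, let $T_g$ be comeager. Then $g\in B_+$ and $\mu(Z(g))=0$, so $Y=K\setminus Z(g)$ is dense. For $A\in T_g$, the function $g_A|_Y$ extends continuously to $K$, because $\mu$ is strictly positive. By Lemma~\ref{oscillation}, $P(Y)$ is sequentially closed. By (D), the zero set $Z(g)=\overline Y\setminus Y$ is negligible, hence removable.

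\medskip\noindent
\emph{Claim 2.} There are sets $\cD_k\subseteq\cD$ that satisfy (G2), and satisfy (G1) for sequences in $\cD$.

\medskip\noindent
\emph{Proof of the claim.} Enumerate $\cD$ as $(d_i)_{i\in\N}$, with each element repeated infinitely often. Let $\cI$ be the family of all $S\subseteq\N$ for which there is $g\in\cR$ such that
$$\{i\in S : \||d_i|\wedge g\|_\infty\geq1/m\}\ \text{ is finite for every }m .$$
By \eqref{eqconv}, an infinite set $S$ belongs to $\cI$ if and only if $(d_i)_{i\in S}\qto0$. The essential supremum is a Borel function on $L_1(\mu)$ and agrees with $\|\cdot\|_\infty$ on $C(K)$. So $\cI$ is analytic by Claim 1. It is an ideal by Lemma~\ref{ideal}, and it contains the finite sets. Given $S_1,S_2,\ldots\in\cI$, property (S) provides one $g\in\cR$ that serves for all of them. Remove from $S_m$ the finitely many $i$ with $\||d_i|\wedge g\|_\infty\geq1/m$. The union of the remaining sets is in $\cI$. So $\cI$ is a $P$-ideal, and $\cI=\operatorname{Exh}(\varphi)$ by Solecki's theorem. Put
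$$\cD_k=\{d_i : i\geq k,\ \varphi(\{i\})<2^{-k}\}.$$
A sequence in $\cD$ can be written as $(d_{i_n})$ with $i_1<i_2<\cdots$. If $d_{i_n}\qto0$, then $\{i_n : n\in\N\}\in\cI$, so $\varphi(\{i_n\})\to0$. This is (G1). If $i_k\geq k$ and $\varphi(\{i_k\})<2^{-k}$ for all $k$, then $\{i_k : k\in\N\}\in\operatorname{Exh}(\varphi)$ by countable subadditivity, so $d_{i_k}\qto0$. This is (G2), and the claim is proved.

\medskip
Let $W_k$ be the set of $\qto$-limits of sequences in $\cD_k$. Property (S) yields a diagonal principle: if $e_{n,j}\qto f_n$ as $j\to\infty$, for every $n$, then $e_{n,j(n)}-f_n\qto0$ for suitable $j(n)$. Indeed, one $g\in\cR$ serves for all $n$, and we choose $j(n)$ with $\||e_{n,j(n)}-f_n|\wedge g\|_\infty<1/n$.

If $f_n\in W_n$ for all $n$, we can take $e_{n,j}\in\cD_n$. Then $e_{n,j(n)}\qto0$ by Claim 2, so $f_n\qto0$. This proves (G2). If (G1) fails, there are $k$ and $f_n\notin W_k$ with $f_n\qto0$. Take $e_{n,j}\in\cD$ with $e_{n,j}\qto f_n$. Since $f_n\notin W_k$, we have $e_{n,j}\in\cD_k$ for only finitely many $j$, and we discard those terms. Then $e_{n,j(n)}\qto0$ although no term lies in $\cD_k$. This contradicts Claim 2.
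\end{proof}

The next proposition, together with Proposition~\ref{existsgauge} and Lemmas~\ref{gauge} and~\ref{convex}, gives $[2\Rightarrow1]$ and completes the proof of Theorem~\ref{main}. Its Claim 2 uses the disjointification device from the Fremlin--Meyer-Nieberg theorem on disjoint sequences, cf.\ \cite[Theorem 4.13]{AB}.

\begin{prop}\label{Dconvex}
If $K$ satisfies {\rm (A)} and {\rm (D)}, then every regular gauge satisfies \eqref{eqstar}.
\end{prop}

\begin{proof}
We first observe that
\begin{equation}\label{eqsup}
0\leq h_i\in C_i\ \text{ for }m<i\leq n\quad\Longrightarrow\quad h_{m+1}\vee\dots\vee h_n\in C_m .
\end{equation}
Indeed, write $h_i=\mathbb E\,\xi_i$, where the $\xi_i$ are random elements of $W_i\cap B$ on a common finite probability space. Then $\bigvee h_i\leq\mathbb E\bigvee|\xi_i|$, and $\bigvee|\xi_i|\in W_m\cap B$ by \eqref{eqsum}.

Call a sequence in $B_+$ \emph{thin} if it is eventually in each $C_k$. By solidity, a nonnegative sequence dominated by a thin one is thin.

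\medskip\noindent
\emph{Claim 1.} A thin sequence $(h_n)$ of pairwise disjoint functions is $\tau$-null.

\medskip\noindent
\emph{Proof of the claim.} Otherwise, passing to a subsequence, $h_n\in C_n\setminus W_k$ for some $k$ and all $n$. Fix a constant $0<\eps\leq1$ in $W_{k+1}$. Put $F_n=\{h_n\geq\eps\}$ and $Y=\bigcup_nF_n$. The open sets $\{h_n>0\}$ are pairwise disjoint. Hence $Y$ is locally compact and $\sigma$-compact, $\overline Y\setminus Y=\Ls F_n$, and every $h_n$ vanishes on this set. If it were negligible, then $(h_n-\eps)^+\qto0$ by \eqref{eqLs}. From $h_n\leq(h_n-\eps)^++\eps$ we would get $h_n\in W_k$ for large $n$.

So (D) provides $\nu_j\in P(Y)$ that converge to a measure on $\overline Y\setminus Y$. For each $n$ we have $\nu_j(F_n)\leq\eps^{-1}\int h_n\,d\nu_j\to0$. Passing to a subsequence of $(\nu_j)$, we find $1\leq m_1<m_2<\cdots$ such that
$$\nu_j(G_j)\geq1-\frac\eps4,\qquad\text{where }\ G_j=\bigcup_{m_j<n\leq m_{j+1}}F_n .$$
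By \eqref{eqsup}, the pairwise disjoint functions $H_j=\bigvee_{m_j<n\leq m_{j+1}}h_n$ satisfy $H_j\in C_j$. Also $\int_{G_j}H_j\,d\nu_j\geq3\eps/4$. As $H_j$ is a convex combination of elements of $W_j\cap B$, one of these, say $f_j$, satisfies $\int_{G_j}|f_j|\,d\nu_j\geq3\eps/4$. The functions
$$w_j=|f_j|\wedge\eps^{-1}H_j\in W_j\cap B_+$$
are pairwise disjoint, and $w_j=|f_j|$ on $G_j$. By \eqref{eqsum} and the completeness of $B$, the series $\sum_jw_{2j}$ converges in $\tau$ to some $w\in B_+$. Multiplying the series by $H_j$, we see that $w=w_j$ on $G_j$ for even $j$, and $w=0$ on $G_j$ for odd $j$. Therefore $\int w\,d\nu_j\geq3\eps/4$ for even $j$, and $\int w\,d\nu_j\leq\eps/4$ for odd $j$. This contradicts the convergence of $(\nu_j)$.

\medskip\noindent
\emph{Claim 2.} A thin sequence $(h_n)$ with $\sum_nh_n\leq1$ pointwise is $\tau$-null.

\medskip\noindent
\emph{Proof of the claim.} Say that a sequence has order $N$ if at most $N$ of its terms are nonzero at each point. For every $N\geq1$ we have $h_n\leq(h_n-1/N)^++1/N$, and the sequence $((h_n-1/N)^+)_n$ has order $N$. So it is enough to prove, by induction on $N$, that a thin sequence $(x_n)$ of order $N$ is $\tau$-null. The case $N=1$ is Claim 1. For $N>1$ put
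$$z_n=x_n\wedge n\sum_{i<n}x_i,\qquad y_n=\Big(x_n-z_n-\frac1n\Big)^+ .$$
Both sequences are dominated by $(x_n)$, so they are thin. If $n$ is the first index with $x_n(t)>0$, then $z_n(t)=0$. Hence $(z_n)$ has order $N-1$. If $y_m(t)>0$, then $x_m(t)>1/m$, so for $n>m$ we get $z_n(t)=x_n(t)$ and $y_n(t)=0$. Hence $(y_n)$ has order $1$. Since $x_n\leq y_n+z_n+1/n$, the claim follows.

\medskip\noindent
\emph{Claim 3.} If $(v_n)$ is a monotone sequence in $B_+$ and $|v_{n'}-v_n|\in C_n$ whenever $n<n'$, then $(v_n)$ converges in $\tau$ to an element of $B_+$.

\medskip\noindent
\emph{Proof of the claim.} Otherwise it is not Cauchy. So there are $k$ and $n_1<n_1'<n_2<n_2'<\cdots$ with $|v_{n'_j}-v_{n_j}|\notin W_k$. These differences form a thin sequence, and by monotonicity their sum is at most $1$. This contradicts Claim 2.

\medskip
Now let $0\leq h_n\in C_n$. For $m<n$ put $u_{m,n}=h_{m+1}\vee\dots\vee h_n$, which is in $C_m$ by \eqref{eqsup}. For $m<n<n'$ we have
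$$0\leq u_{m,n'}-u_{m,n}\leq u_{n,n'}\quad\text{and}\quad0\leq u_{m,n'}-u_{n,n'}\leq u_{m,n}.$$
By the first inequality and Claim 3, the $\tau$-limit $u_m=\lim_nu_{m,n}$ exists. Letting $n'\to\infty$ in the second, we get $0\leq u_m-u_n\leq u_{m,n}$. By Claim 3 again, $(u_m)$ decreases to a $\tau$-limit $u\in B_+$.

Let $\mu$ be as in (A), and let $\delta_m=\sup\{\int|f|\,d\mu : f\in W_m\cap B\}$. If $f_m\in W_m\cap B$, then $f_m\to0$ almost everywhere, by (G2) and Lemma~\ref{vanish}. So $\delta_m\to0$ by dominated convergence, and in particular integration against $\mu$ is $\tau$-continuous on $B$. As $u_{m,n}\in C_m$, we have $\int u_{m,n}\,d\mu\leq\delta_m$. Hence $\int u\,d\mu\leq\int u_m\,d\mu\leq\delta_m$ for all $m$, and $u=0$ because $\mu$ is strictly positive. Since $0\leq h_{m+1}\leq u_m$, we conclude that $h_m\to0$ in $\tau$.
\end{proof}

\section{Clopen sets of sick compacta}\label{SecClopen}

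We begin with a sick compactum that has no nontrivial clopen sets and answers \cite[Problem 8.4]{AMRT}.

\begin{prop}
There is a connected nonseparable sick compactum.
\end{prop}

\begin{proof}
Let $X=L_1([0,1];C[0,1])$, a separable Banach lattice. Embed $C([0,1]^2)$ as a vector sublattice of $X\oplus_1X$ by sending $f$ to the pair $(x\mapsto f(x,\cdot),\ y\mapsto f(\cdot,y))$. Let $E$ be the closure of the image, let $u$ be the image of $1$, and put $K=K_u(E)$. Since $X$ embeds continuously in $L_1([0,1]^2)$, every $(F,G)\in E$ satisfies $F(x)(y)=G(y)(x)$ for almost all $(x,y)$.

A clopen subset of $K$ corresponds to an element $e=(F,G)$ with $e\wedge(u-e)=0$. Then, for almost all $x$, the function $F(x)$ is continuous and $\{0,1\}$-valued, so it is a constant $a(x)$. Likewise $G(y)$ is a constant $b(y)$. From $a(x)=b(y)$ almost everywhere and Fubini's theorem we get $e=0$ or $e=u$. So $K$ is connected.

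Evaluation at a point $t\in K$ induces a unital lattice homomorphism on $C([0,1]^2)$, which is evaluation at some $p\in[0,1]^2$. A function $0\leq f\leq1$ with $f(p)=1$, supported in a square of side $\delta$, has norm at most $2\delta$ in $E$. Hence $c(\{t\})=0$. So every countable subset of $K$ is negligible, and in particular nowhere dense.
\end{proof}

The answer to \cite[Problem 8.5]{AMRT} is also positive.

\begin{thm}
If $K$ is sick, then so is the Stone space $L$ of its algebra of clopen sets.
\end{thm}

\begin{proof}
We identify $C(L)$ with the uniform closure of the space $\mathcal S$ of continuous functions on $K$ with finite range. By Lemma~\ref{norm} it suffices to show that every $f$ in the norm closure of $\mathcal S\cap B$ belongs to $C(L)$. Note that, for a finite set $T\subseteq\R$, the $T$-valued functions form a norm closed subset of $C(K)$, since they are defined by the equation $\bigwedge_{a\in T}|h-a|=0$.

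Fix $\eps>0$ and a finite $\eps$-net $T$ of $[-1,1]$ that contains $0$. Take $s_n\in\mathcal S\cap B$ converging to $f$, with $\|s_{n+1}-s_n\|\leq\eps4^{-n}$. Take $T$-valued $t_n\in\mathcal S$ with $|t_n-s_n|\leq\eps$. The sets $A_n=\{|s_{n+1}-s_n|>\eps2^{-n}\}$ are clopen, and $\|1_{A_n}\|\leq2^{-n}$. So the norm limits $b_m=\lim_n1_{A_m\cup\dots\cup A_n}$ exist. They are $\{0,1\}$-valued and decreasing, and $\|b_m\|\to0$. For $n\geq m$ we have $(1-b_m)|s_n-s_m|\leq\eps$, and hence $(1-b_m)|f-t_m|\leq2\eps$. Put $b_0=1$ and
$$v_n=\sum_{m=1}^n(b_{m-1}-b_m)t_m .$$
These functions are $T$-valued, $|f-v_n|\leq2\eps+b_n$, and $|v_{n'}-v_n|\leq b_n$ for $n'>n$. So they converge in norm to a $T$-valued $v\in C(K)$ with $\|f-v\|_\infty\leq2\eps$.
\end{proof}

Following \cite{AMRT}, a subalgebra $\cB$ of $\cP(\N)$ is \emph{s-sick} if the finite sets belong to it and it is isomorphic to the clopen algebra of some sick compactum. One puts $J(\cB)=\{A\subseteq\N : \cP(A)\subseteq\cB\}$. The \emph{non-pathological} analytic $P$-ideals are the ideals $\operatorname{Exh}(\varphi)$ where $\varphi$ is a supremum of measures on $\N$ \cite{Farah}. We write $\langle\cI\rangle$ for the algebra generated by an ideal $\cI$. The next result solves \cite[Problems 8.7 and 8.8]{AMRT}. The ``if'' part of (2) is due to those authors \cite[Theorem 7.2]{AMRT}.

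\begin{thm}\label{ideals}
Let $\cI$ be an ideal on $\N$ that contains the finite sets.
\begin{enumerate}
\item $\cI=J(\cB)$ for some s-sick algebra $\cB$ if and only if $\cI$ is a non-pathological analytic $P$-ideal.
\item If $\cI$ is not maximal, then $\langle\cI\rangle$ is s-sick if and only if $\cI$ is a non-pathological analytic $P$-ideal.
\end{enumerate}
\end{thm}

\begin{proof}
Let $\cB$ be s-sick, as witnessed by $K$. For $A\in\cB$, let $e_A\in C(K)$ be the characteristic function of the corresponding clopen set, and write $e_n=e_{\{n\}}$. We claim that $A\in J(\cB)$ if and only if $\sum_{n\in A}e_n$ converges in norm.

If the series converges and $A'\subseteq A$, then $\sum_{n\in A'}e_n$ converges too. Its sum is $\{0,1\}$-valued, so it equals $e_{A''}$ for some $A''\in\cB$. Multiplying by each $e_n$ shows that $A''=A'$. If the series diverges, there are $\eps>0$ and pairwise disjoint finite sets $I_k\subseteq A$ with $\|e_{I_k}\|\geq\eps$. If $A$ were in $J(\cB)$, the unions of these sets would give an uncountable $\eps$-separated subset of $C(K)$. The claim is proved. By \eqref{eqnorming}, it says that $J(\cB)=\operatorname{Exh}(\varphi)$ for
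$$\varphi(A)=\sup_k\sum_{n\in A}\int e_n\,d\mu_k .$$
So $J(\cB)$ is a non-pathological analytic $P$-ideal.

Next, $J(\langle\cI\rangle)=\cI$ whenever $\cI$ is not maximal. Indeed, if $A\in J(\langle\cI\rangle)\setminus\cI$, then $\N\setminus A\in\cI$, so $\langle\cI\rangle=\cP(\N)$ and $\cI$ is maximal. An analytic ideal that contains the finite sets is never maximal, by the zero-one law. Both statements now follow from the above and \cite[Theorem 7.2]{AMRT}.
\end{proof}

\section{Examples and open questions}

Two examples show that neither (M) nor (D) can be removed from Theorem~\ref{main}(2).

\begin{example}
The split interval is a separable Rosenthal compactum, so it satisfies (A) by \cite[Theorem 4.1]{AMRT}. It is first countable, so Dirac measures witness (D), and by Lemma~\ref{oscillation} only the empty set is negligible. Thus (S) holds. Property (M) fails, because the space is not metrizable.
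\end{example}

\begin{example}
Let $\cI$ be a pathological analytic $P$-ideal that contains the finite sets \cite[Section 1.9]{Farah}. The Stone space $K$ of $\langle\cI\rangle$ is not sick, by Theorem~\ref{ideals}. It is a compactification of $\N$, made of the clopen sets $\overline A=\beta A$, for $A\in\cI$, and one more point $\infty$. The space $C(K)$ consists of the bounded sequences that converge along the dual filter. So $\sum2^{-n}\delta_n$ witnesses (A).

A removable zero set misses $\N$. It also misses $\infty$, since the characteristic function of a subset of $\N$ outside $\langle\cI\rangle$ extends to $K\setminus\{\infty\}$ but not to $K$. By compactness, the negligible sets are exactly the subsets of the sets $\overline A\setminus A$ with $A\in\cI$. As $\cI$ is a $P$-ideal, (S) holds. For $f\in C(K)$, each set $\{|f-f(\infty)|\geq1/k\}\setminus\N$ is negligible. So, by (S), $f$ is constant on $K\setminus\N$ outside a negligible set. This gives (M), with $\pi$ the map that collapses $K\setminus\N$ to a point.
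\end{example}

We have not been able to decide the corresponding question for (S).

\begin{prob}
Do (A), (D) and (M) imply (S)?
\end{prob}

The only problem of \cite{AMRT} not treated here is Problem 8.3, which asks for concrete descriptions of the structure spaces of $C(M,L_1)$ and of free Banach lattices. Theorem~\ref{main} suggests the following version.

\begin{prob}
Can those spaces be singled out among sick compacta by properties of their negligible sets?
\end{prob}

\end{document}
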